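\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=teal]{hyperref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\J}{{\rm J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\be}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\title{Identifiability of Points under Multilinear Constraints:\\ Short Proofs of the Stress and Packing Conditions}
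\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cruickshank, Mohammadi, Nixon and Tanigawa gave a stress-matrix-type condition for the global rigidity of a hypergraph. It guarantees that a generic low-rank symmetric tensor, together with its decomposition, is determined by a prescribed set of entries. Their proof rests on Bertini's theorem and a generalised trisecant lemma. We give a short proof that uses only linear algebra and the commutativity of partial derivatives.

The method also proves their condition for the determinant. For hypergraphs with more vertices than the dimension, it extends the condition to every non-singular symmetric or alternating form, including the permanent, a case they left open. We also give short proofs of their two theorems on local rigidity, removing two hypotheses from the packing condition and making the bound for random hypergraphs essentially linear in the rank.
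\end{abstract}

\section{Introduction}

Suppose that some entries of a symmetric tensor of order $k$ and symmetric rank $d$ are known. Do they determine the tensor and its decomposition? The known positions form a $k$-uniform hypergraph $G=(V,E)$, a decomposition is a family of points $p(v)\in\F^d$ indexed by $V$, and the question is whether the system
\begin{equation}\label{eq:intro}
g(q(v_1),\dots,q(v_k))=g(p(v_1),\dots,p(v_k))\qquad(\{v_1,\dots,v_k\}\in E)
\end{equation}
forces $q=p$ up to the symmetries of the form $g(x_1,\dots,x_k)=\sum_{i=1}^d x_{1i}\cdots x_{ki}$. Cruickshank, Mohammadi, Nixon and Tanigawa~\cite{CMNT} studied (\ref{eq:intro}) for general polynomials $g$, under the name of $g$-rigidity.

Their main result on global rigidity, \cite[Theorem~7.15]{CMNT}, answers this question positively when $G$ is infinitesimally rigid and the adjacency matrices of its stresses have a common kernel of dimension $d$. A companion result, \cite[Theorem~7.13]{CMNT}, treats the case when $g$ is the determinant. Both descend from Connelly's condition for Euclidean frameworks~\cite{Con05} and the shared stress kernel of Gortler, Healy and Thurston~\cite{GHT10}; see \cite{JJT14} for matrix completion. The proof in \cite{CMNT} has three steps. First, Bertini's theorem and quantifier elimination are used to show that $p$ and $q$ have the same stresses. Second, linear algebra gives a matrix $S$ with $q=Sp$. The third and hardest step shows that $S$ preserves $g$, by applying the generalised trisecant lemma of Chiantini and Ciliberto to projections of Veronese varieties. We are not aware of another proof.

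We keep the second step, which we reprove, and replace the other two by differentiation. Since $p$ is generic, any solution $q$ can be differentiated with respect to the coordinates of $p$. Differentiating (\ref{eq:intro}) once gives the first step. It also shows that the Jacobian of $q$ with respect to $p$ is block diagonal, with the same block $S$ at every vertex. Mixed partial derivatives commute, so $S$ is constant, and a constant matrix that preserves one generic value of $g$ preserves $g$. This observation is our main contribution. As it makes no use of Veronese varieties, it also leads to the extension to other forms, in particular to the permanent, that is asked for in \cite[Section~10]{CMNT}.

The other two principal results proved in \cite{CMNT} concern local rigidity, and they too have short proofs. We derive the packing condition \cite[Theorem~6.6]{CMNT} from a single limit, in the spirit of Draisma's tropical bound on secant dimensions~\cite{Dra08}. For random hypergraphs \cite[Theorem~9.1]{CMNT}, we replace the matrix Chernoff bound and a spectral computation by symmetry and coupon collecting. Hamaguchi and Tanigawa~\cite{HT24} have obtained a sharper bound, even for unique recovery, when $d$ and $k$ are fixed and the size of the tensor tends to infinity. Our bound, like the one in \cite{CMNT}, is explicit in all parameters.

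\medskip
\noindent{\bf Outline.} Section~\ref{sec:rigid} recalls the definitions, and Section~\ref{sec:local} proves the packing condition (Theorem~\ref{thm:packing}). Section~\ref{sec:global}, which depends only on Section~\ref{sec:rigid}, contains the proof of the main theorem (Theorem~\ref{thm:tensor}), its companion for the determinant (Theorem~\ref{thm:det}) and the extension to other forms (Theorem~\ref{thm:general}). Section~\ref{sec:random} treats random hypergraphs (Theorem~\ref{thm:random}). No result of \cite{CMNT} is assumed.

\medskip
\noindent{\bf Notation.} The field $\F$ is $\mathbb{R}$ or $\mathbb{C}$, the standard basis of $\F^d$ is $\be_1,\dots,\be_d$, and $[n]=\{1,\dots,n\}$. Hyperedges are multisets of $k$ vertices, and a hypergraph is \emph{simple} if no hyperedge repeats a vertex. We write $m_e(v)$ for the multiplicity of $v$ in $e$, and $e-v$ and $e+v$ for the results of removing and adding one copy of $v$. For $X\subseteq V$, the number of elements of $e$ outside $X$, counted with multiplicity, is $|e\setminus X|$. A $d\times d$ matrix acts on $(\F^d)^V$ vertex by vertex.

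\section{Rigidity under Multilinear Constraints}\label{sec:rigid}

We follow the terminology of \cite{CMNT}.

\begin{setup}\label{setup}
Let $G=(V,E)$ be a $k$-uniform hypergraph on a totally ordered vertex set, and let $g$ be a symmetric or alternating $k$-linear form on $\F^d$ with rational coefficients. If $g$ is alternating, then $G$ is simple. For a \emph{point-configuration} $p\in(\F^d)^V$ and a multiset $e$ of vertices, $p(e)$ is the tuple of the corresponding points in increasing order of the vertices. The \emph{measurement map} is $f(p)=f_{g,G}(p)=(g(p(e)))_{e\in E}$, and $\J(p)$ is its Jacobian at $p$.
\end{setup}

A configuration $p$ is \emph{generic} if its coordinates are algebraically independent over $\Q$. (For a form with irrational coefficients, replace $\Q$ throughout by the field they generate.) A non-zero rational function over $\Q$ does not vanish at a generic point, so a matrix of such functions attains its maximum rank at every generic point.

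The \emph{stabiliser} $\Gamma_g$ is the group of invertible affine maps of $\F^d$ that preserve $g$. Its Lie algebra $\fg$ consists of the maps $x\mapsto Mx+b$ for which
\begin{equation}\label{eq:lie}
\sum_{j=1}^k g(x_1,\dots,Mx_j+b,\dots,x_k)=0\qquad(x_1,\dots,x_k\in\F^d).
\end{equation}
The elements of $\ker\J(p)$ are the \emph{infinitesimal motions} of $(G,p)$. Those of the form $v\mapsto Mp(v)+b$ with $(M,b)\in\fg$ are \emph{trivial}, and they form a subspace $\triv_g(p)$.

\begin{definition}
The hyper-framework $(G,p)$ is \emph{infinitesimally $g$-rigid} if $\ker\J(p)=\triv_g(p)$. The hypergraph $G$ is \emph{locally $g$-rigid} if this holds for generic $p$. It is \emph{globally $g$-rigid} if, for every generic $p$, every $q$ with $f(q)=f(p)$ lies in the orbit $\Gamma_g\cdot p$.
\end{definition}

We say that $g$ is the \emph{sum of $t$ copies} of a form $h$ on $\F^s$ if $\F^d=(\F^s)^t$ and $g$ is obtained by applying $h$ to each of the $t$ components and adding. Then $p=(p_1,\dots,p_t)$ with $p_i\in(\F^s)^V$, and $f_{g,G}(p)=\sum_i f_{h,G}(p_i)$. The form of symmetric tensor completion is the sum $dh_{\rm prod}$ of $d$ copies of the product map $h_{\rm prod}:\F^k\to\F$.

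\section{A Sufficient Condition for Local $g$-rigidity}\label{sec:local}

For $F\subseteq E$, let $r_g(F)$ be the rank of the rows of $\J(p)$ indexed by $F$, where $p$ is generic. The next lemma is a variant of Draisma's bound~\cite{Dra08}, and the sets $F_i$ play the role of his winning sets.

\begin{lemma}\label{lem:limit}
Let $g$ be the sum of $t$ copies of $h$. Suppose that $X_1,\dots,X_t\subseteq V$ and $F_1,\dots,F_t\subseteq E$ satisfy $|e\setminus X_i|<|e\setminus X_j|$ whenever $e\in F_i$ and $j\neq i$. Then $r_g(E)\geq\sum_i r_h(F_i)$.
\end{lemma}
\begin{proof}
The hypothesis makes the $F_i$ disjoint. For $\varepsilon\neq0$, obtain $x^\varepsilon$ from $x=(x_1,\dots,x_t)$ by multiplying $x_j(v)$ by $\varepsilon$ whenever $v\notin X_j$. Consider the map with coordinates
\[
\varepsilon^{-|e\setminus X_i|}\,g(x^\varepsilon(e))=\sum_{j=1}^t\varepsilon^{|e\setminus X_j|-|e\setminus X_i|}\,h(x_j(e))\qquad(i\in[t],\ e\in F_i).
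\]
By the left side, its Jacobian at a generic $p$ is a submatrix of $\J(p^\varepsilon)$ with rescaled rows and columns, and so has rank at most $r_g(E)$. By the right side, as $\varepsilon\to0$ this Jacobian tends to a block diagonal matrix with blocks of ranks $r_h(F_1),\dots,r_h(F_t)$. Rank cannot increase in a limit.
\end{proof}

For $X\subseteq V$, let $E_G[X]$ be the set of hyperedges with all their vertices in $X$. For $E'\subseteq E$, let $N_G(E')=\{e-u+v: e\in E',\ u\in e,\ v\in V\}\cap E$.

\begin{theorem}\label{thm:packing}
Let $g$ be the sum of $t$ copies of a multilinear form $h$, let $X_1,\dots,X_t\subseteq V$, and put $F_i=N_G(E_G[X_i])$. Suppose that
\begin{itemize}
\item $(V,F_i)$ is locally $h$-rigid for every $i$, and
\item $\supp(e-v)\not\subseteq X_j$ whenever $e\in F_i$, $v\in e$ and $j\neq i$.
\end{itemize}
Then $G$ is locally $g$-rigid.
\end{theorem}
\begin{proof}
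If $e\in F_i$ and $j\neq i$, then $|e\setminus X_i|\leq1$ by the definition of $F_i$, and $|e\setminus X_j|\geq2$ by the second hypothesis. For generic $p$, Lemma~\ref{lem:limit} and the first hypothesis give
\[
\dim\ker\J(p)\leq\sum_{i=1}^t\bigl(s|V|-r_h(F_i)\bigr)=\sum_{i=1}^t\dim\triv_h(p_i)\leq\dim\triv_g(p),
\]
where the last step holds because $(\Gamma_h)^t\subseteq\Gamma_g$.
\end{proof}

This contains \cite[Theorem~6.6]{CMNT}, which also requires each $X_i$ to be sufficiently large and to induce a locally $h$-rigid hypergraph.

\section{Sufficient Conditions for Global $g$-rigidity}\label{sec:global}

\subsection{Stresses and adjacency matrices}

Let $E^{(k-1)}=\{e-v: v\in e\in E\}$. Define the vector $\nabla g(x_2,\dots,x_k)\in\F^d$ by $x^\top\nabla g(x_2,\dots,x_k)=g(x,x_2,\dots,x_k)$, and let $P(p)$ be the $d\times|E^{(k-1)}|$ matrix with columns $\nabla g(p(\sigma))$ for $\sigma\in E^{(k-1)}$. For $v\in e$, put $c(e,v)=m_e(v)$ if $g$ is symmetric, and $c(e,v)=(-1)^{j-1}$ if $g$ is alternating and $v$ is the $j$-th vertex of $e$. Let $\J_v(p)$ consist of the $d$ columns of $\J(p)$ belonging to $v$. Its row indexed by $e$ is
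\begin{equation}\label{eq:row}
c(e,v)\,\nabla g(p(e-v))^\top\quad\text{if }v\in e,\qquad\text{and zero otherwise.}
\end{equation}

A \emph{stress} of $(G,p)$ is a vector $w\in\F^E$ with $w^\top\J(p)=0$. Its \emph{adjacency matrix} $A_w$ has rows indexed by $V$ and columns by $E^{(k-1)}$. The entry at $(v,\sigma)$ is $c(e,v)w(e)$ if $e=\sigma+v\in E$, and zero otherwise. (In \cite{CMNT} this matrix is $A_{G,w}$ or $A^s_{G,w}$, according to the symmetry of $g$.) Put
\[
\cK(p)=\bigcap_{w\text{ a stress of }(G,p)}\ker A_w .
\]
By (\ref{eq:row}), row $v$ of $A_wP(p)^\top$ is $w^\top\J_v(p)$. Hence \emph{the rows of $P(p)$ lie in $\cK(p)$}, for every $p$.

The hypotheses of our theorems concern an arbitrary configuration. A routine argument transfers them to generic ones.

\begin{lemma}\label{lem:generic}
If $(G,p_0)$ is infinitesimally $g$-rigid and $p$ is generic, then $(G,p)$ is infinitesimally $g$-rigid and $\dim\cK(p)\leq\dim\cK(p_0)$.
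\end{lemma}
\begin{proof}
By (\ref{eq:lie}), $\fg$ has a rational basis. Since ranks are largest at generic points,
\[
\dim\ker\J(p)\leq\dim\ker\J(p_0)=\dim\triv_g(p_0)\leq\dim\triv_g(p)\leq\dim\ker\J(p),
\]
so equality holds throughout. A maximal non-singular submatrix of $\J(p_0)$ is therefore one of $\J(p)$ as well. Cramer's rule gives vectors $w_i(x)$ of rational functions over $\Q$ that form a basis of the stresses both at $x=p_0$ and at $x=p$. At these points $\cK(x)$ is the kernel of the matrix obtained by stacking the $A_{w_i(x)}$, and this matrix has maximum rank at $p$.
\end{proof}

\subsection{Differentiating a second solution}

Fix a generic $p$, and extend its coordinates to a transcendence basis $\mathcal B$ of $\F$ over $\Q$. We use one standard fact: in characteristic zero, a derivation of a field extends uniquely to any algebraic extension \cite[Chapter~VIII, \S5]{Lang}. Thus the partial derivative on $\Q(\mathcal B)$ with respect to the $i$-th coordinate of $p(v)$ extends to a derivation $\partial_{v,i}:\F\to\F$. These derivations commute, because the commutator of two of them is a derivation that vanishes on $\Q(\mathcal B)$.

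We apply derivations to vectors and matrices entrywise, and write $\partial$ for any one of the $\partial_{v,i}$. An object killed by all of them is called \emph{constant}. If $f(q)=f(p)$, then the chain rule gives
\begin{equation}\label{eq:chain}
\J(q)\,\partial q=\J(p)\,\partial p.
\end{equation}

The linear algebra in the following proof is that of \cite[Propositions~7.10--7.12]{CMNT}. The equality of the stress spaces goes back to Connelly~\cite{Con05}; here it is read off from (\ref{eq:chain}).

\begin{prop}\label{prop:linear}
Suppose that $p$ is generic, every $\J_v(p)$ is injective, and $\dim\cK(p)\leq d$. If $f(q)=f(p)$, then there is a $d\times d$ matrix $R$ such that
\[
\J_v(q)=\J_v(p)R\qquad\text{and}\qquad p(v)=Rq(v)\qquad(v\in V).
\]
\end{prop}
\begin{proof}
The vectors $\partial_{v,i}\,p$ form the standard basis of $(\F^d)^V$, so (\ref{eq:chain}) gives $\im\J(p)\subseteq\im\J(q)$. The rank of $\J$ is largest at $p$, so the two images are equal. Hence $p$ and $q$ have the same stresses, and the rows of $P(q)$ lie in $\cK(q)=\cK(p)$.

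As $\J_v(p)$ is injective, (\ref{eq:row}) shows that $P(p)$ has rank $d$, so its rows span $\cK(p)$. Thus $P(q)=R^\top P(p)$ for some $R$, and (\ref{eq:row}) gives $\J_v(q)=\J_v(p)R$.

Finally, $\J_v(x)x(v)=(m_e(v)f(x)_e)_{e\in E}$ for every configuration $x$. Therefore $\J_v(p)Rq(v)=\J_v(q)q(v)=\J_v(p)p(v)$, and injectivity gives $Rq(v)=p(v)$.
\end{proof}

For a matrix $S$, write $S^*g$ for the form $g(Sx_1,\dots,Sx_k)$.

\begin{lemma}\label{lem:constant}
If $E\neq\emptyset$, $f(Sp)=f(p)$, and the coefficients of $S^*g$ are constant, then $S^*g=g$.
\end{lemma}
\begin{proof}
Let $B=S^*g-g$ and take $e=\{v_1,\dots,v_k\}\in E$, listed in increasing order. Applying $\partial_{v_1,i_1}\cdots\partial_{v_k,i_k}$ to the equation $B(p(e))=0$ gives $\bigl(\prod_v m_e(v)!\bigr)B(\be_{i_1},\dots,\be_{i_k})=0$ for all $i_1,\dots,i_k\in[d]$.
\end{proof}

\subsection{The product map and the determinant}

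We can now prove the main theorem.

\begin{theorem}\label{thm:tensor}
Let $g=dh_{\rm prod}$, with $k\geq3$ and $|V|\geq2$. Suppose that there is a point-configuration $p_0$ such that
\begin{itemize}
\item $(G,p_0)$ is infinitesimally $g$-rigid, and
\item $\dim\cK(p_0)=d$.
\end{itemize}
Then $G$ is globally $g$-rigid.
\end{theorem}
\begin{proof}
Putting $x_1=\dots=x_k=x$ in (\ref{eq:lie}) gives $\sum_i(Mx+b)_i\,x_i^{k-1}=0$. For $k\geq3$ no two terms in the expansion share a monomial, so $\fg=0$.

Let $p$ be generic and let $f(q)=f(p)$. By Lemma~\ref{lem:generic}, $\J(p)$ is injective and $\dim\cK(p)\leq d$. Take $R$ from Proposition~\ref{prop:linear}. Then (\ref{eq:chain}) reads $\J(p)(R\,\partial q-\partial p)=0$, so $R\,\partial q=\partial p$. Taking $\partial=\partial_{u,i}$ for $i\in[d]$ shows that $R$ is invertible. With $S=R^{-1}$, we have $q=Sp$ and
\[
\partial_{u,i}\,q(u)=S\be_i,\qquad\partial_{v,j}\,q(u)=0\quad(v\neq u).
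\]
Given a vertex $v$, choose $u\neq v$. For all $i,j\in[d]$,
\[
\partial_{v,j}(S\be_i)=\partial_{v,j}\,\partial_{u,i}\,q(u)=\partial_{u,i}\,\partial_{v,j}\,q(u)=0.
\]
So $S$ is constant, and $S\in\Gamma_g$ by Lemma~\ref{lem:constant}.
\end{proof}

\begin{remark}
In place of $k\geq3$ and $|V|\geq2$, \cite[Theorem~7.15]{CMNT} assumes that $|E^{(k-1)}|\geq|V|+d$, which is needed there for the trisecant lemma. If $k\leq2$ or $|V|=1$, then $|E^{(k-1)}|\leq|V|$. So their hypothesis implies ours, and Theorem~\ref{thm:tensor} contains their theorem, over both $\mathbb R$ and $\mathbb C$.
\end{remark}

When $\fg\neq0$, the injectivity of $\J_v(p)$ needs a word of explanation. Call $g$ \emph{non-singular} if $g(b,\cdot,\dots,\cdot)=0$ only for $b=0$. Putting $x_1=0$ in (\ref{eq:lie}) shows that $\fg$ then consists of linear maps.

\begin{lemma}\label{lem:stable}
If $g$ is non-singular, $|V|>d$, and $(G,p)$ is generic and infinitesimally $g$-rigid, then every $\J_v(p)$ is injective.
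\end{lemma}
\begin{proof}
A vector in $\ker\J_v(p)$ defines an infinitesimal motion supported at $v$, which equals $Mp$ for some $M\in\fg$. The points $p(u)$ with $u\neq v$ span $\F^d$ and lie in $\ker M$, so $M=0$.
\end{proof}

The next statement is \cite[Theorem~7.13]{CMNT}.

\begin{theorem}\label{thm:det}
Let $g$ be the determinant on $\F^d$. If some $(G,p_0)$ is infinitesimally $g$-rigid and $\dim\cK(p_0)=d$, then $G$ is globally $g$-rigid.
\end{theorem}
\begin{proof}
Let $p$ be generic and let $f(q)=f(p)$. Since $\cK(p_0)\neq0$, there is a hyperedge $e$, and $\det q(e)=\det p(e)\neq0$. We have $p=Rq$ for some matrix $R$. Indeed, if $|V|=d$ we take $R=p(e)q(e)^{-1}$, and if $|V|>d$ we apply Lemmas~\ref{lem:generic} and~\ref{lem:stable} and Proposition~\ref{prop:linear}. Comparing determinants on $e$ gives $\det R=1$.
\end{proof}

\subsection{Other multilinear forms}

If the stabiliser has positive dimension, then $S$ need not be constant, but the form $S^*g$ still is. The following theorem applies to the permanent and, for $k\geq2$, to sums of copies of the permanent or of the determinant. These are the forms of Chow decompositions and of skew-symmetric tensor completion.

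\begin{theorem}\label{thm:general}
Assume Setup~\ref{setup}, with $g$ non-singular and $|V|>d$. If some $(G,p_0)$ is infinitesimally $g$-rigid and $\dim\cK(p_0)=d$, then $G$ is globally $g$-rigid.
\end{theorem}
\begin{proof}
Let $p$ be generic and let $f(q)=f(p)$. By Lemmas~\ref{lem:generic} and~\ref{lem:stable}, Proposition~\ref{prop:linear} supplies a matrix $R$. The points of $p=Rq$ span $\F^d$, so $R$ is invertible and the points of $q$ span $\F^d$ too. Put $S=R^{-1}$. Then $\J(q)S=\J(p)$, and
\[
\dim\ker\J(q)=\dim\ker\J(p)=\dim\fg=\dim\triv_g(q),
\]
so $(G,q)$ is infinitesimally $g$-rigid.

Substituting $\partial q=(\partial S)p+S\,\partial p$ into (\ref{eq:chain}) gives $\J(q)Mq=0$, where $M=(\partial S)R$. Thus $Mq$ is trivial, and $M\in\fg$ because the points of $q$ span. Since $\partial S=MS$, Equation (\ref{eq:lie}) gives
\[
\partial\,g(S\be_{i_1},\dots,S\be_{i_k})=\sum_{j=1}^k g(S\be_{i_1},\dots,MS\be_{i_j},\dots,S\be_{i_k})=0.
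\]
So $S^*g$ has constant coefficients, and $S\in\Gamma_g$ by Lemma~\ref{lem:constant}.
\end{proof}

\section{Application to Random Hypergraphs}\label{sec:random}

Let $g=dh_{\rm prod}$, and let $K=K^k_{n,\dots,n}$ be the complete $k$-partite hypergraph with classes $V_1,\dots,V_k$ of size $n$. The closure of the image of $f_{g,K}$ over $\mathbb C$ is the $d$-secant of the Segre cone, and its projection to the coordinates in a set $F$ of hyperedges has dimension $r_g(F)$. In this multipartite model a symmetry of $g$ may use a different affine map on each class. A spanning subgraph of $K$ is \emph{locally $g$-birigid} if, at a generic configuration, all its infinitesimal motions are tangent to such symmetries.

\begin{lemma}\label{lem:complete}
If $k\geq2$ and $n\geq d$, then $K$ is locally $g$-birigid.
\end{lemma}
\begin{proof}
Suppose $k\geq3$. Choose disjoint hyperedges $X_1,\dots,X_d$ and let $F_j=\{e:|e\setminus X_j|\leq1\}$. Each member of $F_j$ other than $X_j$ has a vertex that lies in no other member, so $r_{h_{\rm prod}}(F_j)=|F_j|=1+k(n-1)$. Each member of $F_j$ has at least two vertices in $X_j$, so Lemma~\ref{lem:limit} applies and gives $\dim\ker\J(p)\leq d(k-1)$. The symmetries that scale the $j$-th coordinate on $V_i$ by $\lambda_{ij}$, where $\prod_i\lambda_{ij}=1$ for each $j$, account for all $d(k-1)$ dimensions.

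If $k=2$, then $f(p)=p_1^\top p_2$, where $p_1,p_2$ are $d\times n$ matrices of rank $d$. A motion satisfies $\dot p_1^\top p_2+p_1^\top\dot p_2=0$. Multiplying by a right inverse of $p_2$ gives $\dot p_1=Mp_1$ for some $M$, and then $\dot p_2=-M^\top p_2$. This motion is tangent to the symmetries $(T,T^{-\top})$ with $T\in{\rm GL}(d,\F)$.
\end{proof}

The next lemma combines a standard averaging over bases with the coupon collector argument for matroids; compare Karger~\cite{Kar98} and Soto~\cite{Soto}.

\begin{lemma}\label{lem:sampling}
Consider a matroid of rank $r\geq1$ on $m$ elements whose automorphism group is transitive. If each element is selected independently with probability $t$, then the selected set fails to span with probability at most $r\exp(-tm/r)$.
\end{lemma}
\begin{proof}
By symmetry, a uniformly random basis contains each element with probability $r/m$. If a set has rank $r-j$, then every basis has at least $j$ elements outside its closure. Averaging shows that at least $jm/r$ elements lie outside that closure. Hence adding a uniformly random element multiplies the expected rank deficiency by at most $1-1/r$.

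Make $N$ independent uniform draws, where $N$ is Poisson with mean $tm$. The expected deficiency is at most $r\,\mathbb E[(1-1/r)^N]=r\exp(-tm/r)$. Each element appears independently with probability $1-\exp(-t)\leq t$, so monotonicity and Markov's inequality complete the proof.
\end{proof}

\begin{theorem}\label{thm:random}
Let $n,k,d$ be positive integers with $n\geq d$, let $c>1$, and form $G$ by keeping each hyperedge of $K$ independently with probability $t$. If
\[
1\geq t\geq\frac{kd\log(cdkn)}{n^{k-1}},
\]
then with probability at least $1-1/c$ the hypergraph $G$ is locally $g$-birigid, and the projection to its hyperedges preserves the dimension of the $d$-secant of the Segre cone.
\end{theorem}
\begin{proof}
The matroid with rank function $r_g$ on the $n^k$ hyperedges of $K$ has rank at most $dkn$. Permutations within the classes preserve genericity, so they are automorphisms, and they act transitively. By Lemma~\ref{lem:sampling}, the hyperedges of $G$ fail to span with probability at most $dkn\exp(-tn^{k-1}/(dk))\leq1/c$.

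If they span, then the dimension is preserved and $G$ has the same generic infinitesimal motions as $K$. For $k\geq2$ we conclude by Lemma~\ref{lem:complete}. For $k=1$ the hypotheses force $d=1$, and then $f_{g,K}$ is the identity map.
\end{proof}

In \cite[Theorem~9.1]{CMNT} the numerator is $kd^{k-1}\log(cdk^2n)$. This is at least ours when $k\geq2$ or $d=1$, and in the remaining case neither hypothesis can hold. So Theorem~\ref{thm:random} contains that result.

\section{Conclusion}

The proof of Theorem~\ref{thm:tensor} uses the product map only through the equation $\fg=0$, so it applies to every form in Setup~\ref{setup} with a finite stabiliser. Theorem~\ref{thm:general} allows stabilisers of positive dimension but requires $|V|>d$, and we do not know whether this restriction is needed. We have also not addressed the problem, raised in \cite{CMNT}, of finding combinatorial properties of $G$ that guarantee $\dim\cK(p)=d$.

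\end{document}
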